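\documentclass[showpacs,amsmath,amssymb,twocolumn,prl]{revtex4}

\begin{document}

\def\Av{\mathbb{E}}
\def\En{\mathcal{E}}

\title{Lifetime of a qubit protected by a kicked Bose-Einstein soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how long the nonlinearity $g$ of a
Bose-Einstein condensate (BEC) protects an internal qubit from the kicks
of a state-dependent optical lattice. For a lattice with random phases
and a timing jitter as small as $1/g$, we prove from the Gross-Pitaevskii
equation that the lifetime is of order $g^2$ kicks. A soliton keeps the
qubit pure on shorter times, while on longer times the averaged purity
goes to zero for every initial state. Without noise, purity is guaranteed
for $n\ll g$ instantaneous kicks and for $n\ll g^2$ pulses of finite
duration, on every regular or chaotic orbit. The protection survives
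second quantization, uniformly in the number of atoms, as a bound on the
collective spin. We also derive the closed map through which the qubit
controls the chaotic motion.
\end{abstract}

\pacs{05.45.Mt, 05.45.Yv, 03.75.Lm, 03.65.Yz}
\maketitle

Atoms in pulsed optical lattices are the standard realization of the
kicked rotator \cite{chirikov,raizen}, and such experiments are now
performed with interacting Bose-Einstein condensates (BEC) \cite{cao}.
An attractive BEC forms a soliton which, if it is narrow enough, moves
along an orbit of the Chirikov standard map \cite{pikovsky}. When the
atoms have two internal states, the kicks couple this motion to a qubit.
Without interactions the qubit quickly decoheres \cite{averin}. Martin,
Georgeot and Shepelyansky \cite{mgs} found in simulations of the
Gross-Pitaevskii equation (GPE) that a strong nonlinearity $g$ prevents
this decoherence for about a hundred kicks, while the qubit steers the
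chaotic orbit. They tied the decay of purity to that of the soliton,
whose lifetime had been estimated as $g^4/k^2$ for a scalar BEC and kick
strength $k$ \cite{pikovsky}. Interactions are also known to protect
coherence in trapped gases and spin ensembles \cite{rey,deutsch}.
Rigorous theories of scalar solitons in slowly varying potentials reach
logarithmic times when the potential is time dependent \cite{abousalem},
and much longer times when it is static \cite{bambusi}. To our knowledge,
neither the protection of the qubit nor its eventual failure has been
proved. Here we prove both for a noisy lattice, where they meet at
$g^2$ kicks, and we prove protection for the noiseless one.

We use the model of \cite{mgs} with equal coupling constants and
$\hbar=m=1$. Between kicks the normalized spinor $\psi=(\psi_1,\psi_0)^T$
obeys
\begin{equation}\label{GP}
i\psi_t=-\tfrac12\psi_{xx}+\delta\,\sigma_x\psi-g\rho\,\psi,
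\qquad \rho=\psi^\dagger\psi .
\end{equation}
At times $t_j=T_1+\dots+T_j$ it is multiplied by $e^{-iV}$, where
\begin{equation}\label{kick}
V=A\cos(x+\theta_j),\qquad A=k+\varepsilon\sigma_z .
\end{equation}
The periodic lattice of \cite{mgs} has $T_j=T$ and $\theta_j=0$. We assume
$g\ge1$, $\delta\ge0$, $k\ge\varepsilon>0$, and put $a=k+\varepsilon$.
Initial states are smooth and rapidly decaying (Schwartz functions), a
property preserved by the evolution. The soliton is
\begin{equation}\label{soliton}
\psi=\frac{\sqrt g\;e^{ip_0x}}{2\cosh[g(x-x_0)/2]}\,|\phi\rangle ,
\end{equation}
with any qubit state $|\phi\rangle$. The purity is the length
$\xi=|\mathbf S|$ of the Bloch vector
$\mathbf S=\langle\boldsymbol\sigma\rangle$. Between kicks $\mathbf S$
rotates about the $x$ axis at frequency $2\delta$, and the kicks conserve
$S_z$. We write $\xi_n$ for the purity after kick $n$.

Our main result concerns a lattice with timing and phase noise, two kinds
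of noise that have been implemented experimentally \cite{oskay,white}.
Let the $T_j$ be uniform in $[T,T+w]$ with $w\ge1/g$, and the $\theta_j$
uniform in $[0,2\pi]$, all independent. Let $\Av$ be the average over this
noise. We suppose that the Rabi rotation tilts the $z$ axis between kicks,
that is,
$\gamma=\min_{T\le T'\le T+w}(1-|\cos2\delta T'|)>0$.
Then, for all $n\ge1$,
\begin{align}
\Av\,\xi_n^2&\ge1-\frac{8a^2n}{g^2}
&&\text{for the soliton,}\label{lower}\\
\frac1n\sum_{j=1}^n\Av\,\xi_j^2&\le C\Big(\frac{g^2}{n}\Big)^{1/4}
&&\text{for any state,}\label{upper}
\end{align}
where $C$ depends only on $k$, $\varepsilon$ and $\gamma$. Thus the qubit
is pure for $n\ll g^2$ and, on average, completely mixed for $n\gg g^2$.
In this lattice no state of the BEC reaches a lifetime $g^4/k^2$.

For a fast BEC the phase noise is produced by the jitter itself. Indeed,
a Galilean transformation removes $p_0$ and replaces $\theta_j$ by
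$\theta_j+p_0t_j$. As $p_0\to\infty$ at fixed $n$ and $g$, the
Riemann-Lebesgue lemma shows that the phases $p_0t_j$ modulo $2\pi$
become uniform and independent of each other and of the $T_j$. Since
$\xi_j$ is continuous in the times and phases,
Eqs.~(\ref{lower}) and (\ref{upper}) hold in this limit with a timing
error $1/g$ as the only noise.

Protection does not require noise. For the soliton and any sequence of
times and phases, including that of \cite{mgs}, we show that
\begin{equation}\label{any}
1-\xi_n^2\le16a^2n^2/g^2 .
\end{equation}
If each kick of the periodic lattice is replaced by the potential $V/w$
acting during a time $w\le T$, the dynamics is still deterministic and
\begin{equation}\label{pulse}
1-\xi_n^2\le\frac{16}{g^2}\Big(p_0^2+4\delta+\frac{4an}{w}\Big).
\end{equation}
For instantaneous kicks with $\theta_j=0$ and timing jitter of any width
$w>0$,
\begin{equation}\label{jitter}
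1-\Av\,\xi_n^2\le\frac{16}{g^2}
\Big[p_0^2+n\Big(a^2+4\delta\varepsilon+\frac{4a}{w}\Big)\Big].
\end{equation}
None of these bounds depends on $T$. They therefore hold for arbitrarily
large chaos parameter $K=kT$, on every orbit.

The scale $n\sim g$ in (\ref{any}) is optimal among bounds valid for all
$T$. For $T\to0$ the kicks merge. With $\mathbf S$ initially along $x$ and
$x_0=\pi/2$, the purity is then
$|\int\rho\,e^{2i\varepsilon n\cos x}dx|$, which tends to
$2\pi\nu/\sinh2\pi\nu$ as $g\to\infty$ at fixed $\nu=\varepsilon n/g$.
Similarly, since the soliton has variance $\pi^2/3g^2$, a single kick
received at $x_c$ gives
$1-\xi^2=4\pi^2\varepsilon^2(1-S_z^2)\sin^2x_c/3g^2$ to leading order.
This explains the difference from the scalar estimate. The qubit-dependent
force pulls the two components apart at first order in the width $1/g$,
whereas a scalar kick deforms the soliton only at second order.

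We first derive the bounds on protection. Let
$\En=\frac12\|\psi_x\|^2-\frac g2\int\rho^2dx+g^2/24$ be the energy above
the soliton at rest. It is conserved by (\ref{GP}). Introduce the matrix
\[
G(x)=\tfrac12\int\mathrm{sgn}(x-x')\,\psi(x')\psi^\dagger(x')\,dx'
\]
and its trace $G_0$. We have $G_x=\psi\psi^\dagger$ and
$G(\pm\infty)=\pm\hat\rho/2$, where
$\hat\rho=(1+\mathbf S\cdot\boldsymbol\sigma)/2$ is the density matrix of
the qubit. Hence
\begin{align*}
2\,\mathrm{Re}\!\int\psi_x^\dagger G\psi\,dx
&=\int\mathrm{Tr}(GG_{xx})\,dx=-\int\rho^2dx,\\
\|G\psi\|^2&=\int\mathrm{Tr}(G^2G_x)\,dx=\tfrac1{12}\mathrm{Tr}\hat\rho^3 .
\end{align*}
The same computation with $G_0$ gives $-\int\rho^2dx$ and $1/12$. Since
$\mathrm{Tr}\hat\rho^3=(1+3\xi^2)/4$, we obtain
\begin{align}
\En&=\tfrac12\|\psi_x+gG_0\psi\|^2\label{square}\\
&=\frac{g^2}{32}(1-\xi^2)+\tfrac12\|\psi_x+gG\psi\|^2 .\label{identity}
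\end{align}
A loss of purity thus costs energy: $1-\xi^2\le32\En/g^2$. This static
inequality is a dual form of the sharp Lieb-Thirring inequality with
exponent $3/2$ \cite{lt,fgl}. Cumulative masses were used to prove such
inequalities in \cite{benguria}, and in matrix form in \cite{read}.

It remains to bound the heating. A kick leaves $G_0$ unchanged and, up to
the factor $e^{-iV}$, adds $-iV'\psi$ to the function inside the norm in
(\ref{square}). So $\sqrt{2\En}$ changes by at most $a$, and
\begin{equation}\label{dE}
\Delta\En=-\mathrm{Re}\langle V'p\rangle+\tfrac12\langle V'^2\rangle,
\qquad p=-i\partial_x .
\end{equation}
For a random phase the first term averages to zero and the second to at
most $a^2/4$, as in the usual energy balance with multiplicative noise
\cite{bouard}. For jitter alone we use the identity
$d\langle V\rangle/dt=\mathrm{Re}\langle V'p\rangle
+2\delta\varepsilon\langle\sigma_y\cos x\rangle$, valid between kicks.
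It shows that the mean of $\mathrm{Re}\langle V'p\rangle$ over a window of
length $w$ is at most $2a/w+2\delta\varepsilon$ in modulus. For finite
pulses, $\En+\delta S_x$ is conserved between pulses and
$\En+\delta S_x+\langle V\rangle/w$ during them, so the former gains at
most $2a/w$ per pulse. Altogether,
\begin{equation}\label{growth}
\begin{aligned}
\Av\,\En_n&\le\En_0+a^2n/4&&\text{(phases)},\\
\sqrt{2\En_n}&\le\sqrt{2\En_0}+an&&\text{(any kicks)},\\
\En_n&\le\En_0+2\delta+2an/w&&\text{(pulses)},\\
\Av\,\En_n&\le\En_0+n\big(\tfrac{a^2}2+2\delta\varepsilon+\tfrac{2a}w\big)
&&\text{(jitter)}.
\end{aligned}
\end{equation}
The soliton has $\En_0=p_0^2/2$. In the first two cases a Galilean
transformation sets $p_0=0$ without changing the assumptions. With
(\ref{identity}), this proves Eqs.~(\ref{lower}) and
(\ref{any})--(\ref{jitter}).

Heating alone does not prove decoherence, because a few fast atoms could
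carry all the energy. To establish (\ref{upper}) we show that the whole
momentum distribution spreads, and that the atoms then sample all phases
of the lattice. The tool is an estimate on the correlation matrices
\[
M_l(y,t)=\int e^{ilx}\,\psi(x,t)\psi^\dagger(x-y,t)\,dx .
\]
The Rabi term only rotates the spinor uniformly, so we put $\delta=0$ for
the moment. We claim that every solution of (\ref{GP}) satisfies, for
$l,y,\tau\ge0$,
\begin{multline}\label{transport}
\big\|e^{il^2\tau/2}M_l(y,t+\tau)-M_l(y+l\tau,t)\big\|\\
\le2\big(e^{g(y+l\tau)}-1\big),
\end{multline}
in the Hilbert-Schmidt norm. On distances below $1/g$ the correlations
thus move as for free atoms, and for $l=0$ this is true at all times.

The proof uses integrability, in the spirit of \cite{kvz,koch}, where
conserved quantities are built from the expansion of the transmission
coefficient. Both $Q=\sqrt g\,\psi(x,t)$ and
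$Q=\sqrt g\,\psi^\dagger(x,-t)$ obey $Q_t=\frac i2Q_{xx}+iQQ^\dagger Q$.
This is the compatibility condition of the Lax pair \cite{manakov}, which
we write as
\begin{align*}
\Phi_x&=QZ,& Z_x&=-\zeta Z-Q^\dagger\Phi,\\
\Phi_t&=\tfrac i2(Q_xZ-QZ_x),& Z_t&=-\tfrac i2Z_{xx}-iQ^\dagger QZ .
\end{align*}
For $\zeta>g$ take the Jost solution, with $\Phi\to1$ and $Z\to0$ as
$x\to-\infty$. Eliminating $Z$ gives
\begin{equation}\label{Phi}
\Phi_t=\tfrac i2\Phi_{xx}+i\zeta\Phi_x+iQQ^\dagger\Phi .
\end{equation}
For $Q=\sqrt g\,\psi$ write
$\Phi=1-g\int_0^\infty e^{-\zeta y}F(x,y)\,dy$. The equations in $x$ become
$F(-\infty,y)=0$ and
\begin{multline}\label{volterra}
F_x(x,y)=\psi(x)\psi^\dagger(x-y)\\
-g\int_0^y\psi(x)\psi^\dagger(x-y')F(x-y',y-y')\,dy' .
\end{multline}
Since $\int|\psi(x)||\psi(x-y)|\,dx\le1$, the term of order $g^q$ in the
iteration of (\ref{volterra}) contributes at most $(gy)^q/q!$ to
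$\int\|F_x\|\,dx$. The series converges with all its derivatives, and
$\|F\|\le e^{gy}$. Using $F_x(x,0)=\psi\psi^\dagger$, Eq.~(\ref{Phi})
becomes
\begin{equation}\label{F}
F_t=\tfrac i2F_{xx}+iF_{xy}+ig\,\psi\psi^\dagger F .
\end{equation}
Therefore $\tilde M_l=\int e^{ilx}F_x\,dx$ differs from $M_l$ by at most
$e^{gy}-1$, and it obeys
\[
\big(\partial_t-l\partial_y+\tfrac i2l^2\big)\tilde M_l
=lg\int e^{ilx}\psi\psi^\dagger F\,dx .
\]
The right side has norm at most $lge^{gy}$. Integration along the
characteristics gives (\ref{transport}).

The second choice of $Q$ gives a scalar $F$. The analogue of (\ref{F})
shows that $c(y)=F(+\infty,y)$ is exactly conserved between kicks, also
for $\delta\ne0$. Explicitly,
\begin{equation}\label{c}
c(y)=\sum_{q\ge0}(-g)^q\int\prod_{i=0}^q\psi^\dagger(x_i)\psi(x_i-y_i),
\end{equation}
where the integral runs over $x_{i+1}<x_i-y_i$ and over $y_i\ge0$ with
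$\sum y_i=y$. The term $q=0$ is
$m(y)=\int\psi^\dagger(x)\psi(x-y)\,dx$, the characteristic function of
the momentum distribution. We also need
$\mathbf m(y)=\int\psi^\dagger(x)\boldsymbol\sigma\psi(x-y)\,dx$.

We now follow $|c|^2$ through a kick, for $0\le y\le1/g$. Until
(\ref{upper}) is proved, constants in $O(\cdot)$ depend only on $k$,
$\varepsilon$ and $\gamma$. A kick $e^{-isV}$ inserts
$e^{is[V(x_i)-V(x_i-y_i)]}$ in each factor of (\ref{c}). The $r$th
derivative in $s$ of the $q$th term is thus bounded by
$(ay)^r(gy)^q/q!$. First derivatives at $s=0$ are linear in $V$ and vanish
under the phase average $\Av_\theta$. Taylor's formula then gives
\begin{equation}\label{taylor}
\Av_\theta\Delta|c|^2=O(y^2),\quad
\Av_\theta\Delta\big(|c|^2-|m|^2\big)=O(gy^3).
\end{equation}
To compute $\Delta|m|^2$, consider two atoms in the state
$\Psi=\psi\otimes\psi$. Then $|m|^2=\langle\Psi|U_y\Psi\rangle$ with
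$U_y=e^{-i(p_1-p_2)y}$. The kick multiplies $U_y$ on the left by
$e^{i\mathcal U}$, where $\mathcal U=y(V_1'-V_2')+O(y^2)$ and
$\Av_\theta\,\mathcal U=0$. Moreover,
\[
\Av_\theta(V_1'-V_2')^2=\varepsilon^2(1-\sigma_{z1}\sigma_{z2})+2B^2,
\]
with $B=\sqrt{A_1A_2}\,\sin\frac12(x_1-x_2)$. Since $\|[B,U_y]\|\le ay$,
we find
\begin{multline}\label{drift}
-\frac{\Av_\theta\Delta|c|^2}{y^2}
=\frac{\varepsilon^2}{2}\big(|m|^2-|m_z|^2\big)\\
+\mathrm{Re}\langle B\Psi|U_yB\Psi\rangle+O(gy).
\end{multline}

Equation~(\ref{upper}) is trivial for $n<g^2$. For $n\ge g^2$ put
\[
h=(g\sqrt n)^{-1/2}\le1/g,\qquad
\eta=gh=\frac1{h\sqrt n}=\Big(\frac{g^2}n\Big)^{1/4},
\]
and define the Fej\'er average $[f]=\frac2h\int_0^h(1-y/h)f(y)\,dy$. It
satisfies $[1]=1$ and $[\cos py]\ge0$. Consequently the term with $B$ in
(\ref{drift}) has a nonnegative average. Let $D=[\,|m|^2]$ and
$D_z=[\,|m_z|^2]$. In momentum space,
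\begin{equation}\label{D}
D=\iint|\hat\psi(p)|^2|\hat\psi(p')|^2\,[\cos(p-p')y]\,dp\,dp' ,
\end{equation}
so $D$ measures the probability that two atoms have momenta within $1/h$
of each other. The same representation shows that
$[\,|\mathbf m|^2]\le D$, because
$|\hat\psi^\dagger\boldsymbol\sigma\hat\psi|=|\hat\psi|^2$.

We sum (\ref{drift}) over $n$ kicks. As $c$ is conserved between kicks,
the left side telescopes. By (\ref{taylor}) and $|c|\le e$, its mean is
$O(\min(y^{-2},n))$, whose Fej\'er average is $O(\sqrt n/h)=O(n\eta)$.
Hence
\begin{equation}\label{sumD}
\sum_{j=1}^n\Av\,(D-D_z)_{t_j^-}=O(n\eta).
\end{equation}
The Rabi rotation allows us to remove $D_z$. Let $D_j$ be the value of $D$
just after kick $j$, and $D_0$ its initial value. A kick changes $m$ and
$m_z$ by at most $ah=O(\eta)$. By (\ref{transport}) with $l=0$, the
following flight conserves $m$ and rotates $\mathbf m$ by the angle
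$2\delta T_{j+1}$, up to $O(\eta)$. For real unit vectors
$\mathbf e,\mathbf e'$ and any complex vector $\mathbf v$,
\begin{equation}\label{two}
|\mathbf e\cdot\mathbf v|^2+|\mathbf e'\cdot\mathbf v|^2
\le(1+|\mathbf e\cdot\mathbf e'|)\,|\mathbf v|^2 .
\end{equation}
We apply this to $\mathbf v=\mathbf m$, the $z$ axis and its rotated
image. The values of $D-D_z$ at $t_j^-$ and $t_{j+1}^-$ then add up to at
least $\gamma D_j-O(\eta)$. With (\ref{sumD}) and $D_0\le1\le n\eta$, this
yields
\begin{equation}\label{spread}
\sum_{j=0}^{n-1}\Av\,D_j=O(n\eta).
\end{equation}

Next we show that a small $D$ makes the spin density uniform over the
lattice period. We have
$M_l(y)=\int e^{ipy}\hat\psi(p-l)\hat\psi^\dagger(p)\,dp$. Bound
$[\,\|M_l\|^2]$ by twice the Fej\'er average over $-h\le y\le h$, whose
Fourier transform is nonnegative. The Cauchy-Schwarz inequality and
(\ref{D}) then give $[\,\|M_l\|^2]\le2D$. Now consider the flight after
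kick $j$, continued in both time directions if necessary. By
(\ref{transport}), for all $l\ge1$ and all $t$,
\[
[\,\|M_l(0,t+y/l)\|^2]\le2D_j+O(\eta).
\]
Integrate over $t_j+T-h\le t\le t_j+T+w$. For each $y\le h$ the time
$t+y/l$ covers the whole window of the next kick. Since $h\le w$, we
obtain
\begin{equation}\label{uniform}
\Av\,\|M_l(0,t_{j+1}^-)\|^2\le4\,\Av D_j+O(\eta).
\end{equation}
This bound is uniform in $l$. It extends to $l\le-1$ because
$M_{-l}(0)=M_l(0)^\dagger$.

Finally, just after a kick,
\[
S_x+iS_y=2\int e^{2i\varepsilon\cos(x+\theta)}\psi_1^*\psi_0\,dx .
\]
Expanding the exponential in Bessel functions $J_l=J_l(2\varepsilon)$
gives $2\sum_li^lJ_le^{il\theta}(M_l(0))_{01}$, where the term $l=0$ is
$J_0$ times the previous value. Let $b_j$ and $b_j'$ be the means of
$S_x^2+S_y^2$ just before and just after kick $j$. Averaging over
$\theta$, and using $\sum J_l^2=1$ and (\ref{uniform}), we get
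\[
b_j'\le J_0^2\,b_j+O(\Av D_{j-1}+\eta).
\]
Kicks conserve $S_z$ and flights conserve $\xi$, so
$\sum_{j\le n}(b_j-b_j')=\xi_0^2-\Av\,\xi_n^2\le1$. Since $J_0^2<1$, it
follows from (\ref{spread}) that $\sum_{j\le n}b_j$ and
$\sum_{j\le n}b_j'$ are $O(n\eta)$. Equation~(\ref{two}) with
$\mathbf v=\mathbf S$ gives $\gamma\,\Av\,\xi_j^2\le b_j'+b_{j+1}$.
Summing over $j<n$ and adding $\xi_n^2\le1$ completes the proof of
(\ref{upper}).

In a chaotic regime the GPE is expected to describe a finite number of
atoms only up to the Ehrenfest time \cite{mgs}. The protection, however,
has an exact counterpart without this restriction. Consider $N\ge3$
two-level bosons with
\[
H=\sum_j\frac{p_j^2}2-\lambda\sum_{j<l}\delta(x_j-x_l),\qquad
\lambda=\frac g{N-1},
\]
each subject to the Rabi term and to the kicks (\ref{kick}). The ground
energy is $E_0=-\lambda^2N(N^2-1)/24$ \cite{mcguire}, and we now define
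$\En=(\langle H\rangle-E_0)/N$. Let $\Pi$ be the probability that a given
pair of qubits is in the singlet state. The mean squared total spin is
$\frac N2(\frac N2+1)-N(N-1)\Pi$, and for a product state $4\Pi=1-\xi^2$.
We claim that $\En$ still obeys (\ref{growth}) and that
\begin{equation}\label{many}
4\Pi\le\frac{N-1}{N-2}\,\frac{32\,\En}{g^2}.
\end{equation}
If the atoms start in their bound state, $\En_0$ is just the kinetic
energy per atom of the center of mass. The total spin then stays nearly
maximal on the time scales of (\ref{lower}) and
(\ref{any})--(\ref{jitter}), uniformly in $N$. The qubits remain aligned
with each other, even if their common direction becomes uncertain.

To prove this, let $W_{jl}$ exchange the internal states of atoms $j$ and
$l$, and put $s_{jl}=\mathrm{sgn}(x_j-x_l)$. We use operators of the
exchange type \cite{poly},
$\mathcal D_j=\partial_j+\frac\lambda2\sum_{l\ne j}s_{jl}W_{jl}$.
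Bose symmetry gives $W_{jl}\Psi=\Psi$ on $x_j=x_l$, so an integration by
parts yields
\[
\sum_j\|\mathcal D_j\Psi\|^2=2\langle H\rangle
+\frac{\lambda^2}4\Big\langle\sum_j\Big(\sum_{l\ne j}s_{jl}W_{jl}\Big)^2
\Big\rangle .
\]
In the last sum the diagonal terms give $N(N-1)$. Because
$s_{12}s_{13}+s_{21}s_{23}+s_{31}s_{32}=1$, each triple of atoms
contributes the sum of its two cyclic spin permutations. Three qubits
cannot be antisymmetrized, so this sum equals $W_{12}+W_{13}+W_{23}-1$,
with mean $2-6\Pi$. Hence
\[
\frac1{2N}\sum_j\|\mathcal D_j\Psi\|^2
=\En-\frac{g^2}8\,\frac{N-2}{N-1}\,\Pi ,
\]
which implies (\ref{many}). If $W_{jl}$ is replaced by $1$, the right side
becomes $\En$, the analogue of (\ref{square}). The interaction commutes
with the kicks and with the Rabi term, so the derivation of (\ref{growth})
is unchanged.

We return to the GPE and to the periodic lattice in order to describe how
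the qubit controls the orbit. In \cite{mgs} the kick felt by the soliton
was seen to lie between $(k\pm\varepsilon)\sin x$. We show that
$x_c=\langle x\rangle$, $p_c=\langle p\rangle$ and $\mathbf S$, taken just
before each kick, follow the closed map
\begin{equation}\label{map}
\begin{aligned}
\bar p_c&=p_c+(k+\varepsilon S_z)\sin x_c,\qquad
\bar x_c=x_c+T\bar p_c,\\
\bar{\mathbf S}&=R_x(2\delta T)\,R_z(2\varepsilon\cos x_c)\,\mathbf S,
\end{aligned}
\end{equation}
where $R_x$ and $R_z$ are rotations. The exact equations for these
averages have the same form, with $x$ inside the average in place of
$x_c$. The errors in $\bar p_c$, $\bar x_c$ and $\bar{\mathbf S}$ are
therefore at most $ad$, $aTd$ and $2\varepsilon d$, with
$d=\langle|x-x_c|\rangle$. For the soliton and $t\le nT$ we prove
\begin{equation}\label{width}
d\le(11+23a^2Tn^3)/g .
\end{equation}

Let $u=(\partial_x-ip_c+gG_0)\psi$. The quantity $\|u\|^2=2\En-p_c^2$ is
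Galilean invariant, so $\|u\|\le an$ by (\ref{growth}). Let
$r=\frac12-|G_0|$ be the smaller of the fractions of atoms on the two
sides of $x$. Then $\int r\,dx$ is the mean distance to the median, and
$d\le2\int r\,dx$. Integrating
$\partial_x\{\rho-gr(1-r)\}=2\,\mathrm{Re}\,\psi^\dagger u$ over the
lighter side gives $\rho\ge gr/2-2an\sqrt r$. Hence $\rho\ge gr/4$
wherever $r\ge r_*=(8an/g)^2$, and this region contributes at most $4/g$
to $\int r\,dx$. The rest is bounded by $\Gamma=\int\min(r,r_*)\,dx$,
which is initially at most $2\ln2/g$ and is not changed by kicks. The two
tails $r<r_*$ have equal masses, so the continuity equation gives
\[
|\dot\Gamma|
=\Big|\int_{r<r_*}\mathrm{sgn}(G_0)\,\mathrm{Im}\,\psi^\dagger u\,dx\Big|
\le\sqrt{2r_*}\,an .
\]
Integrating in time proves (\ref{width}).

If $L>1$ is a Lipschitz constant of (\ref{map}), the BEC thus stays within
$O(n^3L^n/g)$ of an exact orbit of the map, at fixed $k$, $\varepsilon$
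and $T$. It inherits the instability of that orbit for times of order
$\ln g$. For example, let $\delta=0$ and $K'=(k+\varepsilon S_z)T>2\pi$,
and start on the hyperbolic accelerator mode $p_c=0$, $\sin x_c=2\pi/K'$,
$\cos x_c>0$. A small change $\Delta S_z$ shifts this mode along $x$,
which is not its stable direction. The two orbits then separate as
$|\Delta S_z|\Lambda^n$, with $\Lambda+1/\Lambda=2+K'\cos x_c$ and
$\Lambda>1$. For $\Delta S_z=g^{-\alpha}$ with
$0<\alpha<\ln\Lambda/\ln L$ and large $g$, the two condensates are a
distance of order one apart after $O(\ln g)$ kicks. By (\ref{any}), both
qubits are then still almost pure.

In conclusion, the protection of a qubit by a kicked soliton follows from
an exact relation between energy and purity. It holds on every orbit and
has a counterpart for any number $N\ge3$ of atoms. In a noisy lattice it
lasts for a number of kicks of order $g^2$, after which the qubit
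decoheres whatever the state of the BEC. Our estimates fix this scaling,
but their constants are too large for a quantitative comparison with the
simulations of \cite{mgs} at $g=20$. For strictly periodic instantaneous
kicks at fixed $T$, we have proved protection only for $n\ll g$. Whether
deterministic chaos leads to the same lifetime $g^2$ as noise remains
open.

\begin{thebibliography}{99}
\bibitem{chirikov} B.~V.~Chirikov, Phys. Rep. {\bf 52}, 263 (1979).
\bibitem{raizen} F.~L.~Moore {\it et al.}, Phys. Rev. Lett. {\bf 75},
4598 (1995).
\bibitem{cao} A.~Cao {\it et al.}, Nature Phys. {\bf 18}, 1302 (2022).
\bibitem{pikovsky} F.~Benvenuto, G.~Casati, A.~S.~Pikovsky, and
D.~L.~Shepelyansky, Phys. Rev. A {\bf 44}, R3423 (1991).
\bibitem{averin} J.~W.~Lee, D.~V.~Averin, G.~Benenti, and
D.~L.~Shepelyansky, Phys. Rev. A {\bf 72}, 012310 (2005).
\bibitem{mgs} J.~Martin, B.~Georgeot, and D.~L.~Shepelyansky,
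Phys. Rev. E {\bf 79}, 066205 (2009); arXiv:0812.5067.
\bibitem{rey} A.~M.~Rey {\it et al.}, Phys. Rev. A {\bf 77}, 052305
(2008).
\bibitem{deutsch} C.~Deutsch {\it et al.}, Phys. Rev. Lett. {\bf 105},
020401 (2010); K.~Szyma\'nski and K.~Paw{\l}owski, arXiv:1907.11282.
\bibitem{abousalem} W.~K.~Abou Salem and C.~Sulem, arXiv:0806.2439, and
references therein.
\bibitem{bambusi} D.~Bambusi and A.~Maspero, Commun. Math. Phys.
{\bf 344}, 155 (2016).
\bibitem{oskay} W.~H.~Oskay, D.~A.~Steck, and M.~G.~Raizen, Chaos Solitons
Fractals {\bf 16}, 409 (2003).
\bibitem{white} D.~H.~White, S.~K.~Ruddell, and M.~D.~Hoogerland,
New J. Phys. {\bf 16}, 113039 (2014).
\bibitem{lt} E.~H.~Lieb and W.~E.~Thirring, in {\it Studies in
Mathematical Physics} (Princeton University Press, 1976), p.~269.
\bibitem{fgl} R.~L.~Frank, D.~Gontier, and M.~Lewin, Commun. Math. Phys.
{\bf 384}, 1783 (2021); arXiv:2002.04964.
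\bibitem{benguria} R.~D.~Benguria and M.~Loss, Contemp. Math. {\bf 362},
53 (2004).
\bibitem{read} L.~Read and M.~R.~Schulz, arXiv:2609.10478.
\bibitem{bouard} A.~de Bouard and A.~Debussche, Stoch. Anal. Appl.
{\bf 21}, 97 (2003).
\bibitem{kvz} R.~Killip, M.~Vi\c{s}an, and X.~Zhang, Geom. Funct. Anal.
{\bf 28}, 1062 (2018).
\bibitem{koch} H.~Koch and D.~Tataru, Duke Math. J. {\bf 167}, 3207
(2018).
\bibitem{manakov} S.~V.~Manakov, Sov. Phys. JETP {\bf 38}, 248 (1974).
\bibitem{mcguire} J.~B.~McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\bibitem{poly} A.~P.~Polychronakos, Phys. Rev. Lett. {\bf 69}, 703 (1992);
S.~Murakami and M.~Wadati, J. Phys. A {\bf 29}, 7903 (1996).
\end{thebibliography}

\end{document}
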